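# A short proof of Orevkov's theorem on complex curves with short boundary components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov answered a question of Vitushkin by showing that an algebraic curve through the centre of the unit ball in $\mathbb C^2$ can have all its boundary components arbitrarily short. We give a short proof of his general theorem that uses no contact geometry. We triangulate a surface spanning the boundary of a given curve, add one small holomorphic disc for each interior vertex and two for each interior edge, and perturb. The result has one short boundary component for each triangle.

## 1. The theorem

Let $\Omega$ be a compact closed domain in a complex surface and let $M=\partial\Omega$. Let $M_0\subset M$ be the set of points near which $M$ is a $C^2$ strictly pseudoconvex hypersurface. Lengths are measured in a given Riemannian metric on $M_0$. Distances and diameters are measured in any fixed Riemannian metric on the surface.

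A *curve* is a set $X=\tilde X\cap\Omega$, where $\tilde X$ is a closed analytic subset of pure dimension one in a neighbourhood of $\Omega$. It is *algebraic* if $\tilde X$ can be taken algebraic. Its boundary is $\partial X=X\cap M$, with the boundary orientation. We call $X$ *regular* if $\partial X\subset M_0$ and $\tilde X$ is smooth and transverse to $M$ along $\partial X$. Interior singularities are allowed.

**Theorem.** *Let $A$ be a curve with $\partial A\subset M_0$, and let $\beta$ be a 2-chain in $M_0$ with $\partial\beta=\partial A$. Let $N$ be an open neighbourhood of $A\cup\operatorname{supp}\beta$, let $P\subset A\cup\operatorname{supp}\beta$ be finite, and let $\varepsilon>0$.*

**(a)** *There is a regular curve $A'$ with $P\subset A'\subset N$ such that every component of $\partial A'$ has length less than $\varepsilon$.*

**(b)** *Suppose that $\Omega\subset\mathbb C^2$ and that, for each $x\in M_0$, the complex tangent line $T_x$ meets $\Omega$ only at $x$. Then $A'$ can be chosen algebraic.*

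Taking $N$ small and enlarging $P$ to an $\varepsilon$-dense set makes $A'$ $\varepsilon$-close to $A\cup\operatorname{supp}\beta$ in the Hausdorff metric. So the theorem contains Theorem 1.1 of Orevkov [O]. His part (b) also assumes that the second fundamental form is positive definite on $T_x$, which we do not need.

The arXiv text of [O] says "$\varepsilon$-close to $A$". This must be read as "to $A\cup\operatorname{supp}\beta$", which is what the construction there gives. Indeed, let $A=\{w=0\}$ in the unit ball. If $A'$ is close to $A$ and has short boundary components, then $\int_{\partial A'}dz/z=0$, so $A'$ misses the origin.

### Previous work and what is new

Vitushkin asked whether a curve through the centre of the ball must have a boundary component whose size is bounded below by an absolute constant. Jöricke [J] obtained a related negative result: a Cantor set in the sphere can have a large ball in its polynomial hull. Orevkov [O] settled the question, and his is the only proof I know of. It has five steps:

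1. Subdivide $\beta$ and make the interior edges Legendrian, using Darboux charts (2.1–2.6).
2. Deform this "Legendrian net" into a trivalent one (2.7).
3. Find the asymptotic shape of a disc through two nearby points of a Legendrian arc (3.1–3.3).
4. Cut off the cells one at a time by long chains of such discs, rebuilding the net each time (3.5).
5. Smooth the nodes on $M$ (3.6–3.8).

We keep his ideas of subdividing $\beta$, adding small discs and smoothing nodes on $M$. Two observations replace steps 1–4.

* **Any two sufficiently close points of $M_0$, in any relative position, are joined by just two small discs** (Lemma 1). Each final boundary component then consists of at most nine short arcs. Neither Legendrian curves nor length asymptotics are needed.
* **A small circle at a vertex accepts any number of edges in any cyclic order.** Hence no trivalent net and no rebuilding are needed. This is the classical description of a graph on a surface by cyclic orders at its vertices (see [LZ]).

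For step 5 we give a direct proof in polar coordinates, which includes the length estimate (Lemma 2). No result of [O] is used. We do not address the separate estimates in [O] for the number of boundary components.

### Standard facts used

Besides Sard's theorem and elementary topology, we use the following facts. None of them is needed for Vitushkin's question itself (see the remark in §3).

* **(F1)** An analytic curve with no compact irreducible component is Stein [N]. A Stein analytic subset of a complex manifold has a Stein neighbourhood [Si].
* **(F2)** On a Stein manifold $W$, a holomorphic line bundle has sections with prescribed values at finitely many points. An effective divisor whose class in $H^2(W;\mathbb Z)$ vanishes is the divisor of a holomorphic function [Hö, Ch. VII].
* **(F3)** The rational hull $K$ of a compact set $\Omega\subset\mathbb C^2$ is the complement of the union of all algebraic curves that miss $\Omega$. It is compact and has a basis of Stein neighbourhoods. A function holomorphic near $K$ is, on some neighbourhood of $K$, a uniform limit of rational functions without poles there (Oka–Weil; see [St]).

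## 2. Two lemmas

A curve $X$ is *nodal* if it is regular except at finitely many points of $\partial X\subset M_0$, called *nodes*. At a node, $\tilde X$ consists of two smooth branches, transverse to each other and to $M$. Singular points in the interior of $\Omega$ are not called nodes and play no role.

A *$\delta$-disc* is a regular curve which is a disc, with diameter and boundary length less than $\delta$.

**Lemma 1 (bridges).** *Let $x\in M_0$ and $\delta>0$. Then $x$ has a neighbourhood $U$ in $M_0$ with the following property. If $X$ is a nodal curve and $p,q\in U$ are distinct points that are not nodes of $X$, then there are $\delta$-discs $D\ni p$ and $D'\ni q$ such that $X\cup D\cup D'$ is nodal and*
$$\partial D\cap\partial X\subset\{p\},\qquad \partial D'\cap\partial X\subset\{q\},\qquad \partial D\cap\partial D'=\{r\},\quad r\ne p,q .$$

We call $D\cup D'$ a *bridge* between $p$ and $q$. Taking $p=x$ and forgetting $D'$ gives:

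> $(\ast)$ Through any point of $M_0\setminus\partial X$ passes a $\delta$-disc whose boundary misses $\partial X$.

*Proof.* Write $\Omega=\{\rho\le0\}$ near $x$. Take holomorphic coordinates $(z,w)$ centred at $x$ with $d\rho(x)=\operatorname{Re}dw$. Then
$$\rho(z,0)=\operatorname{Re}(\lambda z^2)+c|z|^2+o(|z|^2),\qquad c>0.$$
Replacing $w$ by $w+\lambda z^2$ removes the first term. So on a small closed coordinate ball $Q$ about $x$, the restriction of $\rho$ to $T=\{w=0\}$ has positive definite Hessian, and $T\cap Q\cap\Omega=\{x\}$.

For complex lines $L$ close to $T$, the function $\rho|_{L\cap Q}$ is still strictly convex, and the convex set $D_L=L\cap Q\cap\Omega$ lies as near to $x$ as we please. If $D_L$ has more than one point, then $\rho$ takes negative values on it, so $d(\rho|_L)\ne0$ on its boundary. The perimeter of a plane convex set is at most $\pi$ times its diameter. Hence $T$ has an open neighbourhood $\mathcal L$ in the space of lines such that, for $L\in\mathcal L$, the set $D_L$ is a $\delta$-disc whenever it has more than one point.

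Choose $L_0\in\mathcal L$ through $x$ with $L_0\ne T$. It is transverse to $M$ at $x$, so $D_{L_0}$ is a $\delta$-disc. Pick $r_0\neq x$ on its boundary. There are disjoint neighbourhoods $U$ of $x$ and $R$ of $r_0$ in $M_0\cap Q$ such that the line $pr$ belongs to $\mathcal L$ for all $p\in U$ and $r\in R$. Thus for $p,q\in U$ and every $r\in R$, the sets
$$D=D_{pr},\qquad D'=D_{qr}$$
are $\delta$-discs through $r$.

It remains to choose $r$ generically. Call a line through $p$ *bad* if it contains $q$, meets $\partial X\cap Q$ at a point other than $p$, or is tangent to $X$ at $p$. Since $\partial X$ is a finite union of $C^1$ arcs, the bad lines form a null set in the pencil $\mathbb{CP}^1$ of lines through $p$. The map $R\to\mathbb{CP}^1$, $r\mapsto pr$, is a submersion, because $pr$ is transverse to $M$ at $r$. So $pr$ is bad only for a null set of $r$. The same holds with $p$ and $q$ exchanged. Any $r$ outside these two null sets works. $\square$

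A *circuit* of a nodal curve $X$ is a closed path obtained by following $\partial X$ in the positive direction and changing branch at every node. Each arc between consecutive nodes belongs to exactly one circuit. A boundary circle without nodes is itself a circuit.

We perturb curves as follows. Suppose that $\tilde X$ has no compact irreducible component. By (F1) it has a Stein neighbourhood $W$. There it is the divisor of the canonical section $s$ of the line bundle $\mathcal O(\tilde X)$. Fix an open set $W'$ with $X\subset W'\Subset W$. Since $s\ne0$ on $\Omega\cap\partial W'$, the zeros in $\Omega\cap W'$ of any section close to $s$ again form a curve. This curve has no compact component, and it lies as near to $X$ as we please.

**Lemma 2 (smoothing).** *Let $X$ be a nodal curve such that $\tilde X$ has no compact irreducible component and all circuits are shorter than $\varepsilon$. Let $N$ be a neighbourhood of $X$ and let $P\subset X\setminus M$ be finite. Then there is a regular curve $X'$ with $P\subset X'\subset N$ whose boundary components are all shorter than $\varepsilon$.*

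*Proof.* At each node take coordinates in which $\tilde X=\{zw=0\}$. Both axes are transverse to $M$, so after rescaling $z$ and $w$ we have $\Omega=\{\rho\le0\}$ with
$$\rho=\operatorname{Re}(z+w)+O(|z|^2+|w|^2).$$
Write $s=zw\,u$, where $u$ is a nonvanishing local section. By (F2), choose a section $h$ that vanishes on $P$ and has the same value as $u$ at each node. Replacing $z$ by $zu/h$ preserves the form of $\rho$ and gives $s=zw\,h$.

For small $t>0$ put $X_t=\{s=th\}$. Then $P\subset X_t\subset N$, and near each node $X_t$ consists of the points
$$(z,w)=(ae^{i\theta},\,be^{-i\theta}),\qquad a,b>0,\quad ab=t.$$
Put $F(a,b,\theta)=\rho(ae^{i\theta},be^{-i\theta})$ and $\sigma=a+b$, for $a,b\ge0$. Since $\rho$ is $C^2$,
$$F=\sigma\cos\theta+O(\sigma^2),\qquad F_\theta=-\sigma\sin\theta+O(\sigma^2),\qquad F_a,\,F_b=\cos\theta+O(\sigma).$$
So for small $\sigma>0$ the equation $F=0$ has exactly two solutions modulo $2\pi$, namely $\theta_\pm(a,b)=\pm\pi/2+O(\sigma)$. Both are simple, and the gradients $\nabla\theta_\pm=-(F_a,F_b)/F_\theta$ are bounded.

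Consider a small bidisc $|z|,|w|\le\kappa$, and let $t<\kappa^2$. In this bidisc $X_t$ is transverse to $M$, and $\partial X_t$ consists of two arcs $\gamma_\pm$, given by $\theta=\theta_\pm$. Each is parametrized, with bounded derivative, by the hyperbola arc $\{ab=t,\ a,b\le\kappa\}$. Hence each has length $O(\kappa)$, uniformly in $t$.

As $t\to0$, the ends of $\gamma_\pm$ tend to the points of $\partial X$ on the boundary of the bidisc near $(0,\mp i\kappa)$ and $(\pm i\kappa,0)$. On each axis $\Omega$ is, to first order, the left half-plane. So each branch of $\partial X$ enters the bidisc near $-i\kappa$ and leaves near $i\kappa$. Thus each of $\gamma_\pm$ joins the entrance of one branch to the exit of the *other*.

Outside the bidiscs, the implicit function theorem shows that $X_t$ is smooth along $M$ and transverse to it, and that $\partial X_t\to\partial X$ in $C^1$. Therefore each component of $\partial X_t$ follows one circuit. Its length exceeds that of the circuit by at most $O(\kappa)+o(1)$ as $t\to0$. Choose first $\kappa$ and then $t$ small. $\square$

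## 3. Proof of (a)

### Routine reductions

Compact irreducible components of $\tilde A$ that lie in $\Omega$ miss $M_0$ by the maximum principle, and so have no boundary. Set them aside, together with the points of $P$ on them, and restore them at the end. After shrinking the neighbourhood of $\Omega$, there are no other compact components.

Points of $P\cap M$ can also be dealt with at the end, by adding small discs through them using $(\ast)$. So assume $P\subset A\setminus M$.

Next we make $A$ regular. Let $s$ define $A$ as in §2. By (F2) and compactness, there are sections $h_1,\dots,h_m$ that vanish on $P$ and have no common zero on $A\cap M$. Near $t=0$, the set
$$\Big\{(t,x)\in\mathbb C^m\times M_0:\ s(x)=\sum t_jh_j(x)\Big\}$$
is then a $C^2$ manifold of real dimension $2m+1$. By Sard's theorem, its projection to $\mathbb C^m$ has arbitrarily small regular values $t$. For such $t$, the curve $\{s=\sum t_jh_j\}$ is regular, contains $P$ and lies in $N$. Its boundary is homologous to $\partial A$ in $N\cap M_0$, by homotopy invariance of the intersection class with $M$.

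We may therefore assume that $A$ is regular and that $\partial A$ is null-homologous in $N\cap M_0$.

### The triangulation

Glue the triangles of a singular 2-chain bounded by $\partial A$ along their cancelling sides (see [Ha, §2.1]). This gives a compact oriented surface $S$ and a continuous map $g:S\to N\cap M_0$ that identifies $\partial S$ with $\partial A$, preserving orientation. The map $g$ need not be injective.

Choose $0<\delta<\varepsilon/9$ so that $N$ contains the $2\delta$-neighbourhood of $g(S)$. By compactness there is $\eta\in(0,\delta)$ such that, for each $y\in g(S)$, the points of $M$ within $\eta$ of $y$ lie in a single set $U$ of Lemma 1. Triangulate $S$ so finely that the image of every edge has diameter less than $\eta/2$, and every edge in $\partial S=\partial A$ has length less than $\delta$.

### Vertices

To each vertex $k$ we assign an oriented arc or circle $C_k$, of length less than $\delta$ and lying within $\eta/2$ of $g(k)$.

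* If $k\in\partial S$, let $C_k$ be a short closed arc of $\partial A$ around $k$. Take these arcs pairwise disjoint.
* If $k\notin\partial S$, add a small disc near $g(k)$ to the curve and let $C_k$ be its boundary. By $(\ast)$, these circles can be taken disjoint from each other and from $\partial A$.

For each neighbour $l$ of $k$, mark a point $p_{kl}\in C_k$. Choose these points distinct, and arrange them along $C_k$ in the clockwise order of the edges at $k$. Precisely:
$$\text{for each positively oriented triangle } jkl,\quad p_{kl}\text{ is the next marked point after }p_{kj}\text{ on }C_k. \tag{1}$$
At a boundary vertex this order begins with the incoming boundary edge and ends with the outgoing one. We take the two corresponding marked points to be the endpoints of $C_k$.

### Edges

For each edge $jk$ not contained in $\partial S$, both $p_{jk}$ and $p_{kj}$ lie within $\eta$ of $g(j)$. Join them by a bridge, applying Lemma 1 each time to the curve built so far.

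The result is a nodal curve $X\subset N$, the union of $A$ and finitely many discs. Its only nodes are the three points $p,r,q$ of each bridge.

### The circuits

Suppose a circuit arrives at $p_{jk}$ along $C_j$. If the edge $jk$ carries a bridge $D\cup D'$, with $p_{jk}\in D$, then the circuit changes branch three times:
$$C_j\ \xrightarrow{\ \text{at }p_{jk}\ }\ \partial D\ \xrightarrow{\ \text{at }r\ }\ \partial D'\ \xrightarrow{\ \text{at }p_{kj}\ }\ C_k .$$
A circuit crossing from $C_k$ to $C_j$ uses the other two arcs of $\partial D$ and $\partial D'$. If instead $jk$ is a boundary edge, the circuit simply continues along $\partial A$ to $p_{kj}$.

In both cases the circuit covers a length less than $2\delta$ and then leaves $p_{kj}$ along $C_k$. Write this passage as $p_{jk}\Rightarrow p_{kj}$.

Every arc of $\partial X$ lies in such a passage or in some $C_k$. By (1), every circuit therefore has the form
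$$p_{jk}\Rightarrow p_{kj}\to p_{kl}\Rightarrow p_{lk}\to p_{lj}\Rightarrow p_{jl}\to p_{jk},$$
where $jkl$ is a positively oriented triangle and the single arrows are arcs of $C_k$, $C_l$ and $C_j$. Its length is less than $3(2\delta+\delta)<\varepsilon$. Lemma 2 applied to $X$ gives the required curve $A'$. $\blacksquare$

**Remark (the elementary algebraic case).** Suppose that $A$ is algebraic and that the hypothesis of (b) holds, together with Orevkov's condition on the second fundamental form. Then affine coordinates already serve in Lemma 1, and $D_L=L\cap\Omega$ for $L$ near $T$. All the sections above can be taken to be polynomials. So the proof gives an algebraic $A'$ directly, without (F1)–(F3).

In particular, for the unit ball, $A=\{w=0\}$ and $P=\{0\}$, Vitushkin's question is answered by a curve
$$w\,\ell_1\ell_2\cdots\ell_n=t\,h,$$
where the $\ell_j$ are affine functions, $h$ is a polynomial with $h(0)=0$, and $t>0$ is small.

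## 4. Proof of (b) in general

We approximate the curve from (a) by algebraic curves. Let $K$ be the rational hull of $\Omega$.

**Near each $x\in M_0$, the sets $K$ and $\Omega$ coincide.** A point $y\notin\Omega$ close to $x$ has the form $q+\tau\nu_q$. Here $q\in M_0$ is close to $x$, $\nu_q$ is the outer unit normal, and $\tau>0$ is small. The line $T_q+\tau\nu_q$ passes through $y$ and is close to $T_x$, so it could meet $\Omega$ only near $x$. But near $x$, a defining function $\rho$ is nonnegative on $T_q$ and strictly increasing in the direction $\nu_q$. So this line misses $\Omega$, and $y\notin K$.

**The curve has a global equation.** Cover the compact set $\operatorname{supp}\beta\cup(A\cap M)$ by finitely many open sets $O_j$ such that $O_j\setminus\Omega$ is contractible and misses $K$. Apply (a) with $N$ and $\varepsilon$ so small that each boundary circle of $A'$ lies in some $O_j$. Extend $A'$ slightly beyond $M$, and cap off each new boundary circle by a singular disc in $O_j\setminus\Omega$. This gives a 2-cycle $Z$ in $\mathbb C^2$.

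Let $W$ be a Stein neighbourhood of $K$ that misses the caps. Then $Y=Z\cap W$ is a closed analytic curve in $W$ with $Y\cap\Omega=A'$. Its class in $H^2(W;\mathbb Z)$ is the restriction of the class dual to $Z$ in $H^2(\mathbb C^2;\mathbb Z)=0$. By (F2), $Y$ is the divisor of a holomorphic function $f$ on $W$.

**Approximation.** By (F3), there are rational functions $f_n$ without poles on a fixed neighbourhood of $K$ that converge to $f$ uniformly there. Subtracting interpolation polynomials that tend to zero, we may assume that $f_n=0$ on $P$.

For large $n$, the algebraic curve $\{f_n=0\}\cap\Omega$ contains $P$ and lies in $N$. Since $A'$ is regular, the implicit function theorem shows that this curve is regular and that its boundary tends to $\partial A'$ in $C^1$. So for large $n$ its boundary components are all shorter than $\varepsilon$. $\blacksquare$

## References

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

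[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[J] B. Jöricke, *A Cantor set in the unit sphere in $\mathbb C^2$ with large polynomial hull*, arXiv:math/0406169.

[LZ] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[N] R. Narasimhan, *A note on Stein spaces and their normalisations*, Ann. Scuola Norm. Sup. Pisa (3) **16** (1962), 327–333.

[O] S. Yu. Orevkov, *Algebraic curve in the unit ball in $\mathbb C^2$ that passes through the origin and all of whose boundary components are arbitrarily short*, Proc. Steklov Inst. Math. **253** (2006), 123–143. Statement numbers refer to arXiv:math/0511592.

[Si] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. **38** (1976), 89–100.

[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.
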